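\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the optimal Liouville theorem]
{A short proof of the optimal Liouville theorem\\
for the diffusive Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chabi and Souplet proved that, for $p\ge2$, an ancient solution of
$$u_t-\Delta u=|\nabla u|^p$$
in $\R^n$ is constant if it has sublinear upper growth at a single time.

$\bullet$ We give a short, self-contained proof, which consists of three applications of the
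maximum principle. It needs neither their Bernstein type estimate nor any integral estimate.

$\bullet$ The proof covers all $p>1$ with no distinction of cases. For $1<p<2$ it removes the
growth assumption that was previously required on the whole of space-time.

$\bullet$ As a complement, we give a short proof of their one-dimensionality theorems in a
half-space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the equation}
The diffusive Hamilton-Jacobi equation
\begin{equation}\label{E}
u_t-\Delta u=|\nabla u|^p,\qquad p>1,
\end{equation}
governs value functions in stochastic control and serves as a deterministic KPZ model for
growing interfaces. A solution is called \emph{ancient} if it is defined for all $t<0$, and
\emph{entire} if it is defined for all $t\in\R$. Such solutions appear as rescaling limits, so
their classification yields information on singularities; see \cite{FPS,Ch}.

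\subsection{Background on Liouville type theorems}
The following is known for classical solutions of \eqref{E}.

\begin{itemize}
\item Stationary solutions in $\R^n$ are constant \cite{Lio}.

\item Ancient solutions in $\R^n$ are constant under various conditions imposed at all times:
a two-sided growth bound \cite{SZ}, a H\"older type bound if $p>2$ \cite{Cir}, or a sublinear
upper bound, uniform in time, if $p\le2$ \cite{CGM}. If $p=2$, then $e^u$ solves the heat
equation and a condition at one time is enough \cite{Hir}.

\item The optimal result is due to Chabi and Souplet \cite[Theorem~1]{CS}: for $p\ge2$, it is
enough that $u(x,t_0)\le o(|x|)$ for one $t_0<0$. For $1<p<2$, they need the stronger
assumption $u(x,t)\le o(|x|+|t|)$ \cite[Theorem~2]{CS}.

\item In a half-space with zero boundary values, entire solutions are stationary and
one-dimensional if $p>2$ \cite[Theorem~3]{CS}; the elliptic case is in \cite{FPS}. This fails
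for $p=2$ \cite{CS} and for $1<p<2$ \cite{JS}.
\end{itemize}

\subsection{Aims of the paper}
For $p>2$, the only proof of \cite[Theorem~1]{CS} that we know of is the original one. It
combines a Li-Yau type estimate, a sharp Bernstein type estimate based on a delicate change of
unknown, integral estimates along rays, the mean value inequality and a comparison argument.

Our main aim is to show that a weak form of the first ingredient is enough, and that this weak
form holds for every $p>1$. A secondary aim is to simplify the half-space classification in the
same spirit.

\section{Main results}

Solutions are always of class $C^{2,1}$. We write
$$q=\frac{p}{p-1},\qquad \jp{\xi}=(1+|\xi|^2)^{1/2}.$$
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$ and $p$.

\subsection{Liouville type theorem in the whole space}

\begin{thm}\label{thmRn}
Let $p>1$ and let $u$ be a solution of \eqref{E} in $Q=\R^n\times(-\infty,0)$. If
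\begin{equation}\label{growth}
\limsup_{|x|\to\infty}\frac{u(x,t_0)}{|x|}\le0\quad\hbox{for some $t_0<0$,}
\end{equation}
then $u$ is constant in $Q$.
\end{thm}

For $p\ge2$ this is \cite[Theorem~1]{CS}. For $1<p<2$ it contains \cite[Theorem~2]{CS} and
appears to be new. The solutions $|a|^pt+a\cdot x$, $a\in\R^n$, show that the bound $0$ in
\eqref{growth} cannot be replaced by any positive number.

\subsection{Classification results in the half-space}
Let $\R^n_+=\{x_n>0\}$ and consider
\begin{equation}\label{EH}
u_t-\Delta u=|\nabla u|^p\ \hbox{ in }\R^n_+\times I,\qquad
u=0\ \hbox{ on }\partial\R^n_+\times I,
\end{equation}
where $u\in C^{2,1}(\R^n_+\times I)\cap C(\overline{\R^n_+}\times I)$.

\begin{thm}\label{thmEntire}
If $p>2$ and $I=\R$, then every solution of \eqref{EH} is a function of $x_n$ alone.
\end{thm}

\begin{thm}\label{thmAncient}
Let $p>1$ and let $u$ solve \eqref{EH} with $I=(-\infty,0)$. Suppose that, for each $t_1<0$,
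\begin{equation}\label{growthH}
|u(x,t)|=o(|x|+|t|)\quad\hbox{as $|x|+|t|\to\infty$ with $t\le t_1$.}
\end{equation}
Then $u$ is a function of $x_n$ alone.
\end{thm}

Theorem~\ref{thmEntire} is \cite[Theorem~3]{CS}. Theorem~\ref{thmAncient} extends
\cite[Theorem~5]{CS}, where $|u|=o(x_n)$ is assumed uniformly in the other variables.

\subsection{A local estimate of Li-Yau type}

\begin{thm}\label{thmLY}
Let $p>1$, $R>0$, and let $u$ solve \eqref{E} in a neighborhood of
$\overline B_R(\bar x)\times[\bar t-R^2,\bar t\,]$. Then
\begin{equation}\label{LY}
2^{-p}|\nabla u|^p-u_t\le CR^{-q}\quad\hbox{at }(\bar x,\bar t).
\end{equation}
\end{thm}

\begin{remark}
For $p=2$ this is contained in \cite{LY}. For $p>2$ it is the case $t=R^2$ of
\cite[Theorem~7]{CS}, which gives the bound $C(R^{-q}+R^{2-q}t^{-1})$ for solutions defined
from time $0$ on. That bound is shown in \cite{CS} to be false for $p<2$. There is no conflict
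with \eqref{LY}, because the failure occurs for $t\ll R^2$, a regime that is not needed for
ancient solutions.
\end{remark}

\subsection{Outline of proofs}
From \cite{CS} we keep the idea of starting with a Li-Yau type inequality, and the separate
treatment of $t\le t_0$ and $t>t_0$. The proof of Theorem~\ref{thmRn} has three parts.

\begin{itemize}
\item \emph{The local estimate.} We follow the method of \cite{LY,CS}, with a multiple of
$\jp{\nabla u}^p$ as the gradient part of the auxiliary function. The absorption term then
carries the same weight as the drift, and one barrier of Keller-Osserman type works for all $p$.

\item \emph{The past.} This is the main new point. By \eqref{LY}, each function
$e\cdot\nabla u-u_t$ is a solution of the linearized equation that is \emph{bounded above}. We
apply a Phragm\'en-Lindel\"of argument to it, with $u$ itself in the penalization. This absorbs
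the drift however large it is, and replaces the Bernstein type estimate \cite[Theorem~8]{CS}.
That $u$ is a subsolution of the linearized equation is classical; it underlies the gradient
bounds of \cite{BL,GGK}.

\item \emph{The future.} We use the comparison function that \cite{CS} adapted from
\cite{GGK}, but only at a contact point, where $\nabla u$ is known. No gradient bound is then
needed (compare \cite{DL}), and the required bound on $u$ is read off from \eqref{LY}.
\end{itemize}

For Theorem~\ref{thmAncient} we compare $u$ with its translates, as in \cite{FPS,CS}, but we
switch the translation on slowly. The error is paid for by a factor $1+\eps$ in front of the
solution. Such factors are a standard device for convex Hamiltonians (see \cite{DL}), and the
slow translation is modeled on the coupling proof of Wang's Harnack inequality \cite{ATW}. No
derivative estimates or compactness arguments are involved. Theorem~\ref{thmEntire} follows by
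integrating \eqref{LY} along parabolas, which replaces the integral estimates of
\cite[Section~5]{CS}. The condition $p>2$ enters there as it does for the Brownian bridges in
\cite{CC}.

Sections~\ref{SecLY} and~\ref{SecRn} contain the proof of Theorem~\ref{thmRn}, and
Section~\ref{SecH} treats the half-space. The only outside result we use is the linear interior
Schauder estimate, recalled in the appendix, which allows us to differentiate the equation.

\section{Proof of the Li-Yau type estimate (Theorem~\ref{thmLY})}\label{SecLY}

\noindent{\bf Step 1.} {\it Preliminaries.}
Given a solution $u$, let
$$\cL=\partial_t-\Delta-b\cdot\nabla,\qquad b=p|\nabla u|^{p-2}\nabla u,$$
with $b=0$ where $\nabla u=0$. By \eqref{E} and its derivatives (see Lemma~\ref{reg}),
\begin{equation}\label{lin}
\cL u_t=0,\qquad \cL u_{x_i}=0,\qquad \cL u=-(p-1)|\nabla u|^p .
\end{equation}
The maximum principle will only be used in its pointwise form. If $f\in C^{2,1}$ attains at
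$(x,t)$ its maximum over some set $B_r(x)\times(t-r,t]$, then $f_t\ge0$, $\nabla f=0$ and
$\Delta f\le0$ at that point. In particular, $\cL f\ge0$ there.

The function $R^{q-2}u(\bar x+Rx,\bar t+R^2t)$ also solves \eqref{E}, so we may take $R=1$ and
$(\bar x,\bar t)=(0,0)$.

\smallskip
\noindent{\bf Step 2.} {\it A differential inequality.}
Set
$$G(\xi)=2^{-p}\jp{\xi}^p,\qquad g=\jp{\nabla u},\qquad F=G(\nabla u)-1-u_t .$$
We have
$$D^2G(\xi)=2^{-p}p\,\jp{\xi}^{p-2}\Bigl(\mathrm{Id}+(p-2)\frac{\xi\otimes\xi}{\jp{\xi}^2}\Bigr)
\ge c\,\jp{\xi}^{p-2}\,\mathrm{Id},$$
because $p>1$. Hence \eqref{lin} and $(\Delta u)^2\le n|D^2u|^2$ give
$$\cL F=-\sum_i D^2G(\nabla u)\nabla u_{x_i}\cdot\nabla u_{x_i}\le-c\,g^{p-2}(\Delta u)^2 .$$
Next, $G(\xi)\le\bigl(\frac{1+|\xi|}{2}\bigr)^p\le\frac{1+|\xi|^p}{2}$, so that
$-\Delta u=|\nabla u|^p-u_t\ge F+G(\nabla u)$. Where $F>0$, this yields
$(\Delta u)^2\ge G(\nabla u)^{1/p}F^{2-1/p}=\frac12\,gF^{1+1/q}$. Therefore
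\begin{equation}\label{KO}
\cL F\le-c\,g^{p-1}F^{1+1/q}\quad\hbox{in }\{F>0\}.
\end{equation}

\smallskip
\noindent{\bf Step 3.} {\it Barrier.}
Let $\zeta=1+t-|x|^2$ and $D=\{\zeta>0,\ t\le0\}$. For $A>0$, put $\psi=A\zeta^{-2q}$. In $D$
we have $\zeta\le1$, $|x|\le1$ and $1+|b|\le Cg^{p-1}$, hence
$$|\cL\psi|\le Cg^{p-1}A\zeta^{-2q-2}=CA^{-1/q}g^{p-1}\psi^{1+1/q}.$$
Since $F$ is bounded in $D$ and $\psi\to\infty$ as $\zeta\to0$, the function $F-\psi$ attains
its maximum over $D$. If this maximum is positive, then \eqref{KO} gives, at the maximum point,
$$0\le\cL(F-\psi)\le(CA^{-1/q}-c)\,g^{p-1}\psi^{1+1/q}.$$
This is false for $A=A(n,p)$ large. Thus $F(0,0)\le A$, which implies \eqref{LY}. \qed

\section{Proof of the Liouville type theorem in $\R^n$ (Theorem~\ref{thmRn})}\label{SecRn}

Letting $R\to\infty$ in \eqref{LY}, we get $u_t\ge|\frac12\nabla u|^p$ in $Q$. By Young's
inequality, it follows that
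\begin{equation}\label{key}
u_t\ge0\quad\hbox{and}\quad e\cdot\nabla u-u_t\le|2e|^q\quad\hbox{in $Q$, for every $e\in\R^n$.}
\end{equation}

\smallskip
\noindent{\bf Step 1.} {\it The past.}
Let $S=\R^n\times(-\infty,t_0]$. Fix $e\ne0$ and set $z=e\cdot\nabla u-u_t$. We claim that
$z\le0$ in $S$. Suppose instead that $z(P)>\sigma>0$ at some point $P\in S$.

For $\mu>0$, let
$$w=u-\mu\jp{x}+\mu t .$$
Since $u(x,t)\le u(x,t_0)$ in $S$, assumption \eqref{growth} shows that $w\to-\infty$ as
$|x|+|t|\to\infty$ in $S$. By \eqref{lin}, $|\nabla\jp{x}|\le1$ and $\Delta\jp{x}\le n$, we have
$$\cL w\le-(p-1)|\nabla u|^p+\mu\bigl(n+1+p|\nabla u|^{p-1}\bigr).$$
Fix $\mu$ so small that the right-hand side is negative whenever $|\nabla u|\ge\sigma/|e|$.
Then fix $\eps>0$ so small that $z(P)+\eps w(P)>\sigma+\eps\max_Sw$.

By \eqref{key}, $z$ is bounded above, so $z+\eps w$ attains its maximum over $S$. At the maximum
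point we have $z>\sigma$, by the choice of $\eps$. Since $u_t\ge0$, this forces
$|\nabla u|>\sigma/|e|$. But then, at this point,
$$0\le\cL(z+\eps w)=\eps\cL w<0 .$$
This contradiction proves the claim.

Thus $e\cdot\nabla u\le u_t$ in $S$ for every $e\in\R^n$, which is possible only if
$\nabla u=0$ in $S$. By \eqref{E}, $u$ is constant in $S$. Subtracting this constant, we may
assume that $u=0$ in $S$.

\smallskip
\noindent{\bf Step 2.} {\it The future.}
Fix $T\in(t_0,0)$ and let $\tau=|T|/2$. By \eqref{key} with $e=x/\tau$, the derivative of
$s\mapsto u(x-se,T+s)$ on $[0,\tau]$ is at least $-|2e|^q$. Hence, for $t_0\le t\le T$,
\begin{equation}\label{poly}
0\le u(x,t)\le u(x,T)\le u(0,T/2)+\tau|2x/\tau|^q\le K\jp{x}^q,
\end{equation}
where $K$ depends on $u$ and $T$.

Suppose that $u\not\equiv0$ in $\R^n\times[t_0,T]$, and let $\lambda>0$. By \eqref{poly}, the
function $e^{-\lambda t}\jp{x}^{-2q}u$ attains a positive maximum $m$ over this set, at a point
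with $t>t_0$. In other words, $\psi=me^{\lambda t}\jp{x}^{2q}$ touches $u$ from above at that
point. Using $\Delta\psi\le C\psi$, $|\nabla\psi|\le C\psi/\jp{x}$, \eqref{poly} and
$q(p-1)=p$, we find there
$$\lambda u=\psi_t\le u_t=\Delta u+|\nabla u|^p\le\Delta\psi+|\nabla\psi|^p
\le Cu+C\frac{u^p}{\jp{x}^p}\le C(1+K^{p-1})\,u .$$
Since $u>0$ at that point, this is false for large $\lambda$. Hence $u=0$ for $t\le T$. As
$T\in(t_0,0)$ is arbitrary, the theorem is proved. \qed

\section{Proof of the half-space results
(Theorems~\ref{thmEntire} and~\ref{thmAncient})}\label{SecH}

\subsection{Proof of Theorem~\ref{thmAncient}}
Pick any two times in $I$, and shift the time variable so that they become $0$ and $\tau$,
where $\tau$ may have either sign. Then \eqref{growthH} holds with $t_1=\max(0,\tau)$. Let
$h\in\R^n$ with $h_n=0$. Since the two times and $h$ are arbitrary, it is enough to prove
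\begin{equation}\label{slide}
u(x+h,\tau)\le u(x,0),\qquad x\in\R^n_+ .
\end{equation}
In this subsection $C$ may also depend on $h$ and $\tau$. We fix $\delta>0$, and then take $K$
large and $T\ge K$ large, in this order. Put $\eps=K/T\le1$ and $\mu=\delta/K$.

\smallskip
\noindent{\bf Step 1.} {\it Slow translation.}
For $-T\le t\le0$, set
$$r=1+\frac tT,\qquad \theta=t+\tau r^2,\qquad
a=\sqrt{\theta'}=\Bigl(1+\frac{2\tau r}{T}\Bigr)^{1/2},\qquad v(x,t)=u(ax+rh,\theta).$$
Then $v=0$ for $x_n=0$, and $v=u$ for $t=-T$. Moreover,
\begin{equation}\label{eqv}
v_t-\Delta v=a^{2-p}|\nabla v|^p+\frac1a\Bigl(a'x+\frac hT\Bigr)\cdot\nabla v
\le\Bigl(1+\frac CT\Bigr)|\nabla v|^p+\frac{C\rho}{T}|\nabla v|,
\end{equation}
where $\rho=\jp{x/T}$. Here we used $|a-1|\le C/T$ and $|a'|\le C/T^2$.

\smallskip
\noindent{\bf Step 2.} {\it Comparison.}
We claim that
$$\Phi:=(1+\eps)v-u-\eps\psi\le0\quad\hbox{in }\overline{\R^n_+}\times[-T,0],
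\qquad\hbox{where }\psi=\mu(2T+t)\rho^q .$$
Clearly $\Phi<0$ for $x_n=0$. Note that $\psi\ge\mu(|x|^2+T^2)^{1/2}$. By \eqref{growthH}, it
follows that $\Phi=\eps(u-\psi)\le0$ at $t=-T$ if $T$ is large, and that $\Phi\to-\infty$ as
$|x|\to\infty$, uniformly in $t$. If the claim fails, $\Phi$ therefore has a maximum at a point
with $x_n>0$ and $t>-T$.

At that point, write $\xi=\nabla v$. Then $\nabla u=\xi+\eps(\xi-\nabla\psi)$, and convexity gives
$$|\nabla u|^p\ge|\xi|^p+\eps p\bigl(|\xi|^p-|\xi|^{p-1}|\nabla\psi|\bigr).$$
We insert this and \eqref{eqv} into $\Phi_t-\Delta\Phi\ge0$ and divide by $\eps$. For $K$ large,
Young's inequality then yields
$$\psi_t-\Delta\psi\le-\Bigl(p-1-\frac CK\Bigr)|\xi|^p+\frac{C\rho}{K}|\xi|
+p|\xi|^{p-1}|\nabla\psi|\le CK^{-q}\rho^q+C|\nabla\psi|^p .$$
On the other hand, $\psi_t=\mu\rho^q$, $\Delta\psi\le C\mu\rho^q/T$ and
$|\nabla\psi|^p\le C\mu^p\rho^q$. Dividing by $\mu\rho^q$ and using $T\ge K$, we obtain
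$$1\le C\bigl(K^{-1}+\delta^{-1}K^{1-q}+(\delta/K)^{p-1}\bigr).$$
This is false for $K$ large, and the claim follows.

At $t=0$, the claim reads
$$(1+K/T)\,u\bigl(a(0)x+h,\tau\bigr)\le u(x,0)+2\delta\jp{x/T}^q .$$
Letting $T\to\infty$ and then $\delta\to0$, we get \eqref{slide}. \qed

\subsection{Proof of Theorem~\ref{thmEntire}}
By Theorem~\ref{thmLY} with $R=x_n/2$ and Young's inequality,
$$u_t+e\cdot\nabla u\ge-|2e|^q-Cx_n^{-q}\quad\hbox{in $\R^n_+\times\R$, for every $e\in\R^n$.}$$
Fix $x'\in\R^{n-1}$ and $t_*\in\R$. The function $\varphi(s)=u(x',|s|^{1/2},t_*+s)$ is
continuous on $\R$, with $\varphi(0)=0$, and the above inequality gives
$\varphi'(s)\ge-C|s|^{-q/2}$ for $s\ne0$. Since $p>2$, we have $q<2$, so this bound is integrable
near $0$. Hence $\varphi(y^2)\ge-Cy^{2-q}$ and $\varphi(-y^2)\le Cy^{2-q}$ for all $y>0$. As
$x'$ and $t_*$ are arbitrary,
$$|u|\le Cx_n^{2-q}\quad\hbox{in }\R^n_+\times\R .$$
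Since $0<2-q<1$, Theorem~\ref{thmAncient} applies to every time translate of $u$. \qed

\section{Appendix}

We recall the interior Schauder estimate (see \cite[Chapter~IV]{Lie}). Let $f\in C^{2,1}$ be a
bounded solution of $f_t-\Delta f=B\cdot\nabla f$ in an open cylinder, where
$B\in C^{\alpha,\alpha/2}$ and $0<\alpha<1$. Then, on each compact subcylinder,
$\|f\|_{C^{2+\alpha,1+\alpha/2}}\le M\sup|f|$. The constant $M$ depends only on $n$, $\alpha$,
the two cylinders and a bound for $\|B\|_{C^{\alpha,\alpha/2}}$. The following consequence is
standard.

\begin{lem}\label{reg}
Let $p>1$ and let $u\in C^{2,1}$ solve \eqref{E} in an open set. Then $u_t$ and $u_{x_i}$ belong
to $C^{2,1}$, and $\cL u_t=\cL u_{x_i}=0$.
\end{lem}

\begin{proof}
Since $u_t$ and $D^2u$ are locally bounded, Taylor's formula shows that $\nabla u$ is locally
Lipschitz in $x$ and $\frac12$-H\"older in $t$. Let $u^k$ be the translate of $u$ by $k$ in one
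of the variables $t,x_1,\dots,x_n$. The quotients $f^k=(u^k-u)/k$ solve
$$f^k_t-\Delta f^k=B^k\cdot\nabla f^k,\qquad
B^k=\int_0^1 DH\bigl(s\nabla u^k+(1-s)\nabla u\bigr)\,ds,\qquad H(\xi)=|\xi|^p .$$
As $DH$ is locally H\"older continuous, $B^k$ is locally bounded in some
$C^{\alpha,\alpha/2}$, uniformly for small $k$, and $B^k\to b$ as $k\to0$. Also, $f^k$ converges
locally uniformly to the corresponding derivative of $u$. By the Schauder estimate and the
Arzel\`a-Ascoli theorem, this convergence holds in $C^{2,1}_{loc}$, and we may pass to the limit
in the equation.
\end{proof}

\end{document}
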